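\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The contact set of an SLE curve and its loop-soup envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attaching Brownian loops to a simple SLE curve produces a hull bounded by an SLE-type curve with a larger parameter. We determine the almost sure Hausdorff dimension of the set where the two curves touch. In particular, the loop-erasure of planar Brownian motion meets the Brownian frontier in a set of dimension $(13+\sqrt{73})/24$. We also find the dimension of the intersection of two conformal loop ensembles in their monotone loop-soup coupling. The exponent comes from a radial restriction property of decorated SLE bubbles, and the lower bound from a correlation estimate that needs no separation lemma.
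\end{abstract}

\section{Introduction}
For $\kappa\in(0,4]$, the Schramm--Loewner evolution $\SLE_\kappa$ is a conformally invariant random simple curve of Hausdorff dimension $1+\kappa/8$ \cite{RS05,Bef08}. Its central charge
\[
c(\kappa)=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}
\]
increases from $-\infty$ to $1$ on this interval, and it can be raised geometrically by adding Brownian loops. If $\kappa<8/3$, then an $\SLE_\kappa$ together with the loops that it meets in a Brownian loop soup of intensity $-c(\kappa)$ fills out a conformal restriction sample, whose boundary is of $\SLE_{8/3}$ type \cite{LSW03,LW04}. For $\kappa=2$, this rebuilds a Brownian path from its loop-erasure. If $\kappa>8/3$, then the outer boundaries of the outermost clusters of a soup of intensity $c(\kappa)$ form the conformal loop ensemble $\CLE_\kappa$ \cite{SW12}, so increasing the intensity couples all of these ensembles.

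Each construction gives two curves with different parameters, one enveloping the other. Both marginal laws are well understood. In this article we ask whether the curves touch, and how large the contact set is.

The constructions fit into one model. Throughout, we fix
\[
\kappa\in(0,4),\qquad c=c(\kappa),\qquad c'\in[0,1]\ \text{ with }\ c'>c.
\]
Let $\gamma$ be a simple curve in the closed unit disc. Let $\cL^1$ and $\cL^2$ be loop soups in $\D$ of intensities $c'-c$ and $c'$, independent of each other and of $\gamma$, and put
\begin{equation}\label{eq:model}
\cL(\gamma)=\{\ell\in\cL^1:\ell\cap\gamma\neq\emptyset\}\cup\{\ell\in\cL^2:\ell\cap\gamma=\emptyset\}.
\end{equation}
Let $\cC$ be the union of $\gamma$ and all loops joined to it by finite chains of loops of $\cL(\gamma)$. The \emph{envelope} $K$ is the filling of $\cC$, that is, the complement of the unbounded component of $\C\setminus\overline\cC$. When $c'=0$, this is the construction of \cite{LSW03}. When $c>0$, it describes what happens outside a cluster boundary as the intensity is raised from $c$ to $c'$. Define
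\begin{equation}\label{eq:xi}
\beta=\frac8\kappa-1,\qquad
\xi=\xi_{c'}(\beta)=\frac{\big(\sqrt{24\beta+1-c'}-\sqrt{1-c'}\big)^2-4(1-c')}{48},\qquad d=\max\{2-\xi,0\}.
\end{equation}
The function $\xi_{c'}$ is Qian's generalized disconnection exponent \cite{Qia21}. Our main result is as follows.

\begin{thm}\label{main}
Let $\gamma$ be a chordal $\SLE_\kappa$ in $\D$. Then, almost surely,
\[
\dim_H(\gamma\cap\partial K)=d.
\]
If $\xi>2$, then almost surely $\gamma$ meets $\partial K$ only at its endpoints.
\end{thm}

Thus, for $c'=0$, the curve touches the boundary of its restriction sample if $\kappa>4/3$, and does not if $\kappa<4/3$. We do not decide whether there are contact points when $\xi=2$.

Now let $\kappa=2$ and $c'=0$, and let $\gamma$ be a radial $\SLE_2$ from a uniform point of $\partial\D$ to $0$. Then $\cC$ is the trace of a Brownian motion run from $0$ to $\partial\D$ \cite{SS18}, and this coupling is the joint scaling limit of a random walk and its loop-erasure \cite{BS26}. The set $\partial K$ is the Brownian frontier.

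\begin{thm}\label{brownian}
In this coupling, the intersection of the loop-erasure with the Brownian frontier almost surely has Hausdorff dimension
\[
\frac{13+\sqrt{73}}{24}=0.8976\ldots
\]
\end{thm}

For comparison, the frontier, the loop-erasure and the set of Brownian cut points have dimensions $4/3$, $5/4$ and $3/4$, respectively.

\begin{thm}\label{cle}
Let $8/3<\kappa<\kappa'\le4$ and $c'=c(\kappa')$. To a loop soup of intensity $c$ in $\D$, add an independent one of intensity $c'-c$. Let $\Gamma$ be the union of the $\CLE_\kappa$ loops of the first soup, and $\Gamma'$ the union of the $\CLE_{\kappa'}$ loops of the superposition. Then $\dim_H(\Gamma\cap\Gamma')=d$ almost surely.
\end{thm}

For instance, $\CLE_\kappa$ and $\CLE_4$ touch on a set of dimension $5/2-4/\kappa$. As $\kappa'\downarrow\kappa$, the dimension tends to $1+\kappa/8$.

The paper is organized as follows. Section \ref{prel} collects facts on loop soups and SLE and introduces exposed points, a local version of contact points. In Section \ref{secone} we show that the envelope of an $\SLE_\kappa$ bubble conditioned to surround the origin is a generalized radial restriction sample with exponents $(0,\beta)$. This identifies $\xi$. Section \ref{sectwo} contains the correlation estimate, and in Section \ref{secdim} we derive the dimension bounds and the three theorems.

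The link between disconnection exponents and the Brownian frontier is due to Lawler \cite{Law96}, and the exponents $\xi_0$ were computed by Lawler, Schramm and Werner \cite{LSW01,LSW02}. Kiefer and M\"orters \cite{KM10} treated double points on the frontier. The closest result to ours is that of Gao, Li and Qian \cite{GLQ22}. They proved Qian's prediction that the points of a cluster boundary which are visited once, respectively twice, by Brownian loops have dimensions $2-\xi_{c'}(2)$ and $2-\xi_{c'}(4)$. In those works the arms leaving a point are Brownian paths, and the argument of the exponent counts them. Here the arms are the two halves of an SLE curve, and the argument varies continuously. At $\kappa=8/3$ our formula agrees with the first of their two values. Miller and Wu \cite{MW17} computed intersection dimensions in a different coupling, that of imaginary geometry, where all curves have the same central charge.

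We rely on Qian's computation for radial restriction measures \cite{Qia21} and on their uniqueness, due to Wu \cite{Wu15} and to Cai and Gao \cite{CG25}. The lower bound is a second moment argument for perfect points, a standard scheme (see e.g.\ \cite{MW17}). As in \cite{Bef08,LW13}, the obstacle is that the curve may approach a point, retreat and return. We control this with an estimate of Field and Lawler \cite{FL15}.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$. Constants may always depend on $\kappa$ and $c'$. The open disc with centre $z$ and radius $r$ is $B(z,r)$. We set
\[
a=1-\kappa/8,\qquad b=\beta/2.
\]
Then $a>1/2$, and expanding the square in \eqref{eq:xi} shows that $\xi\le b$.

\section{Preliminaries}\label{prel}

\subsection{Brownian loop soups}
Let $m$ be one half of the Brownian loop measure of \cite{LW04}, and let $m_D$ be its restriction to loops in $D$. It is conformally invariant. We write $m_D(A,A')$ for the mass of the loops in $D$ that meet both $A$ and $A'$. A soup of intensity $\lambda$ in $D$ is a Poisson process with intensity measure $\lambda m_D$. We call the filling of an outermost cluster an \emph{island}. We use three facts.
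\begin{enumerate}[(L1)]
\item In a bounded domain, the loops of diameter greater than $r$ have finite mass. Deleting them therefore amounts to conditioning on an event of positive probability.
\item Let $\lambda\in(0,1]$ and let $D$ be a bounded Jordan domain. Almost surely, the islands are pairwise disjoint closed Jordan discs in $D$, only finitely many exceed any given diameter, every cluster lies in one of them, and a given point is interior to one of them \cite{SW12}.
\item Let $S$ be a connected set with more than one point. For $m$-almost every loop, each open subpath that meets both $\overline S$ and its complement also meets $S$.
\end{enumerate}
The last fact holds because, immediately after hitting $\overline S$, Brownian motion surrounds the hitting point with arbitrarily small closed paths.

\begin{lem}\label{small}
In a soup of intensity at most $1$ in a bounded domain, keep only the loops of diameter at most $r$. Almost surely, the supremum of the diameters of their clusters tends to $0$ with $r$.
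\end{lem}
\begin{proof}
Extend the soup to the plane. By (L2), there are $0<u<v<1$ such that, with positive probability, an island of the soup in $\D$ contains $B(0,u)$ and lies in $B(0,v)$. Consider the event that, for every $r$, some chain of loops of diameter at most $r$ joins $B(0,u)$ to $\partial B(0,v)$. It cannot occur when there is such an island. It is also a tail event, so it has probability $0$. Now rescale, and cover the domain by finitely many small discs.
\end{proof}

Let $\mathcal Q$ be the family of compact sets $A\subset\overline\D$ such that $0,1\notin A$ and $\D\setminus A$ is simply connected. Let $f_A:\D\setminus A\to\D$ be the conformal map fixing $0$ and $1$. Consider a random filled continuum $K\subset\overline\D$ with $0\in K$ and $K\cap\partial\D=\{1\}$. It satisfies \emph{radial restriction} with central charge $c'$ and exponents $(0,\beta)$ if
\begin{equation}\label{eq:restr}
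\E[F(K);\,K\cap A=\emptyset]=f_A'(1)^\beta\,\E\Big[F(f_A^{-1}(K))\,e^{-c'm_\D(f_A^{-1}(K),A)}\Big]
\end{equation}
for all $A\in\mathcal Q$ and all measurable $F\ge0$. The sign and normalization of the loop term are those of \cite{CG25}.

\begin{thm}[\cite{Qia21,Wu15,CG25}]\label{qian}
Let $c'=c(\kappa')$ with $\kappa'\in[8/3,4]$. Suppose that $\beta\ge(6-\kappa')/(2\kappa')$ and $\xi_{c'}(\beta)>0$. Then exactly one law satisfies \eqref{eq:restr}, and under this law
\[
\prob(\dist(0,\partial K)\le\epsilon)=\epsilon^{\xi_{c'}(\beta)+o(1)}\quad\text{as }\epsilon\to0.
\]
\end{thm}
Existence and the estimate are Theorems 1.6 and 1.5 of \cite{Qia21}. The estimate is stated there for the conformal radius, which is comparable to the distance. Uniqueness is proved in \cite{Wu15} for $c'=0$ and in \cite[Section 2]{CG25} for $c'>0$. Our $\beta$ satisfies the hypotheses, since $\beta>8/\kappa'-1$, the function $\xi_{c'}$ is increasing, and $\xi_{c'}(8/\kappa'-1)=1-\kappa'/8$.

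\subsection{SLE curves and bubbles}
Let $\gamma$ be a chordal $\SLE_\kappa$ in a simply connected domain $G$, and let $r<R$. If $B(z,R)\subset G$, then \cite{Bef08}
\begin{equation}\label{eq:hit}
\prob\big(\gamma\cap\overline{B(z,r)}\ne\emptyset\big)\lesssim(r/R)^a.
\end{equation}
If $G$ is bounded and contains $B(z,r)$, and $\partial G$ meets $\overline{B(z,r)}$ exactly at the two endpoints of $\gamma$, then \cite[Proposition 3.5]{FL15}
\begin{equation}\label{eq:escape}
\prob\big(\gamma\cap\partial B(z,R)\neq\emptyset\big)\lesssim(r/R)^b.
\end{equation}
If $G'\subset G$ is simply connected and agrees with $G$ near the endpoints, then the laws of $\SLE_\kappa$ in the two domains satisfy \cite{LSW03,Law09}
\begin{equation}\label{eq:chordal}
1_{\{\gamma\subset G'\}}\,e^{c\,m_G(\gamma,G\setminus G')}\,\prob_G(d\gamma)=q^{(6-\kappa)/(2\kappa)}\,\prob_{G'}(d\gamma).
\end{equation}
Here $q$ is the probability that a Brownian excursion in $G$ between the endpoints stays in $G'$.

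Fix $z\in G$ and let $\Upsilon_t$ be the conformal radius of $G\setminus\gamma[0,t]$ at $z$. Map this domain to $\UH$, sending the tip to $0$ and the target to $\infty$, and let $\theta_t$ be the argument of the image of $z$. Let $T(s)$ be the time at which $\Upsilon_t=e^{-s}\Upsilon_0$.

\begin{lem}\label{angle}
There is $s_0\ge1$ such that, uniformly in $s\ge s_0$ and $\theta_0,\theta\in(0,\pi)$,
\[
\prob\big(T(s)<\infty,\ \theta_{T(s)}\in d\theta\big)\asymp e^{-as}\sin^\beta\theta_0\,\sin\theta\,d\theta.
\]
\end{lem}
\begin{proof}
Weight the law by the local martingale $\Upsilon_t^{-a}\sin^\beta\theta_t$, which is bounded up to time $T(s)$. By the Girsanov theorem, the angle in the time parameter $s$ then solves $d\theta=\cot\theta\,ds+\frac{\sqrt\kappa}{2}dB_s$ and stays in $(0,\pi)$; see \cite{LW13}. Its invariant density is proportional to $\sin^{8/\kappa}\theta$. Its cosine is a Jacobi diffusion, so the ratio of the transition density to the invariant density tends to $1$ uniformly as $s\to\infty$ (\cite[Appendix B]{Zha16}, \cite[Appendix A]{Sch20}). Undoing the weighting gives the claim, since $8/\kappa-\beta=1$.
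\end{proof}

\begin{lem}\label{discs}
Almost surely, for every point $x$ of $\gamma$ other than its endpoints, and on each side of $\gamma$, there are discs $B(w_j,r_j)$ disjoint from $\gamma$ with $r_j\to0$ and $\sup_j|w_j-x|/r_j<\infty$.
\end{lem}
\begin{proof}
The property is conformally invariant, so we work in $\UH$. Take an integer $t$ with $x\in\gamma(0,t)$. The inverse Loewner map $f_t$ is H\"older continuous on bounded sets, with some exponent $h>0$ \cite[Theorem 5.2]{RS05}. Let $u$ be the preimage of $x$ on the chosen side, and set $w_j=f_t(u+i2^{-j})$ and $r_j=\dist(w_j,\gamma)$. Then $2^{hj/2}r_j\to0$, so for infinitely many $j$ we have $r_k\le2^{-h(k-j)/2}r_j$ for all $k\ge j$. For large such $j$, Koebe's theorem gives $|w_j-x|\lesssim\sum_{k\ge j}r_k\lesssim r_j$.
\end{proof}

Let $\mu$ be the $\SLE_\kappa$ bubble measure (\cite[Section 6]{Zha21}; see also \cite{Zha22}). It is a nonzero $\sigma$-finite measure on counterclockwise Jordan curves in $\D\cup\{1\}$ rooted at $1$, with the following properties.
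\begin{enumerate}[(B1)]
\item After a positive stopping time before the loop closes, the curve continues as a chordal $\SLE_\kappa$ in the slit domain, back to the root.
\item If $\varphi$ is an automorphism of $\D$ fixing $1$, then the image of $\mu$ under $\varphi$ is $\varphi'(1)^\beta\mu$.
\item For each $r>0$, the curves leaving $B(1,r)$ have finite mass. Any measure on such loops with this property and (B1) is a multiple of $\mu$.
\end{enumerate}
We write $D_\gamma$ for the domain enclosed by $\gamma$, and normalize $\mu$ so that $\mu(0\in D_\gamma)=1$.

\begin{lem}\label{bubble}
For $A\in\mathcal Q$, the image of $1_{\{\gamma\cap A=\emptyset\}}e^{c\,m_\D(\gamma,A)}\mu(d\gamma)$ under $f_A$ is $f_A'(1)^\beta\mu$.
\end{lem}
\begin{proof}
Call the image $\tilde\mu$. For a stopping time $\tau$, we have
\[
m_\D(\gamma,A)=m_\D(\gamma[0,\tau],A)+m_{\D\setminus\gamma[0,\tau]}(\gamma,A),
\]
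so \eqref{eq:chordal} shows that $\tilde\mu$ satisfies (B1). Now let $\tau$ be the exit time of $B(1,r)$, and let $r\to0$. Then $m_\D(\gamma[0,\tau],A)\to0$, and the factor $q$ for the slit domain tends to $1$, both uniformly in the curve. Hence
\[
\tilde\mu\big(\gamma\text{ leaves }f_A(B(1,r)\cap\overline\D)\big)\sim\mu\big(\gamma\text{ leaves }B(1,r)\big).
\]
By (B3), $\tilde\mu$ is a multiple of $\mu$. By (B2), read as a scaling rule in $\UH$, the right side is asymptotic to a constant times $r^{-\beta}$. The multiple is therefore $f_A'(1)^\beta$.
\end{proof}

\subsection{Exposed points}
In this subsection $\gamma\subset\overline\D$ is a fixed simple arc or counterclockwise Jordan curve, meeting $\partial\D$ in at most two points. Its \emph{inner points} are its points in $\D$ other than endpoints. We write $\cC_r$ and $K_r$ for the sets obtained by using only loops of diameter at most $r$, where $r\in\{1,1/2,1/3,\dots\}$.

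By (L1), the union of $\gamma$ and the loops of $\cL^1$ meeting it is compact. The rest of $\cC$ lies in islands of $\cL^2$ that meet this union. So (L2) gives, almost surely,
\begin{equation}\label{eq:bdry}
K\cap\partial\D=\gamma\cap\partial\D.
\end{equation}

By the Schoenflies theorem, each inner point $z$ has a neighbourhood with a \emph{chart}: a homeomorphism onto $(-3,3)^2$ that sends $\gamma$ to the horizontal axis and the right side of $\gamma$ to the upper half. An \emph{excursion} is an excursion away from $\gamma$ of a loop of $\cL^1$ that meets $\gamma$, with its endpoints removed. Almost surely, every excursion has two distinct endpoints, because harmonic measure has no atoms.

Within a chart, a \emph{right bridge over $z$} consists of the following:
\begin{itemize}
\item two excursions $e_-$ and $e_+$ in the upper half, possibly equal, such that an endpoint of $e_-$ and an endpoint of $e_+$ lie on opposite sides of $z$;
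\item a finite, possibly empty, chain of loops of $\cL^2$ avoiding $\gamma$, whose union with $e_-\cup e_+$ is connected.
\end{itemize}
We say that $z$ is \emph{right-exposed} if some neighbourhood of $z$ contains no right bridge over $z$ together with all of its loops. Let $Y^+$ be the set of such points, and define $Y^-$ in the same way on the left. These sets are local and conformally invariant. They do not change when loops above a given diameter are added or deleted.

\begin{lem}\label{exposed}
\begin{enumerate}[(i)]
\item Let $z\notin Y^+\cup Y^-$ be an inner point. Every neighbourhood of $z$ contains a Jordan curve surrounding $z$ which is covered by $\gamma$ and finitely many loops of $\cL(\gamma)$ lying in that neighbourhood. In particular, $z\notin\partial K$. If $\gamma$ is a Jordan curve, then every inner point on $\partial K$ belongs to $Y^+$.
\item Almost surely, every point of $Y^+$ belongs to $\partial K_r$ for all small $r$.
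\end{enumerate}
\end{lem}
\begin{proof}
(i) A bridge contains a simple arc on one side of $\gamma$ with endpoints on opposite sides of $z$. Joining a small right arc to a small left arc by two pieces of $\gamma$ gives the required curve. If $\gamma$ is a Jordan curve, its left side already lies in $K$, so a right arc is enough to make $z$ interior to $K$.

(ii) Countably many charts suffice, so we fix one and treat all points $z=(x,0)$ with $|x|<1/2$ at once. We work in its coordinates. Let $V=(-2,2)\times(0,2)$ and $P=[-1,1]\times[0,1]$. Keep only the loops of diameter at most $r$. By Lemma \ref{small}, for small $r$ all loops, and all clusters of $\cL^2$, that meet $\overline V$ have diameter less than $1/20$. The same lemma shows that the bridges over $z$ shrink to $z$ as $r\to0$. So if $z\in Y^+$, we may assume that there is no right bridge over $z$.

Let $F_-$ be the union of the excursions in $V$ having an endpoint to the left of $z$, together with the islands that they meet. Here the islands are those of the remaining loops of $\cL^2$ in $V$. Define $F_+$ likewise, with an endpoint to the right of $z$. Every excursion in $V$ is used in at least one of the two sets, so near $P$ the part of $\cC_r$ above the axis lies in $F_-\cup F_+$.

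By (L1) and (L2), the islands are disjoint. By (L3), an excursion meeting an island meets the cluster that defines it. Thus a common point of $F_-$ and $F_+$ would produce a bridge, and the two sets are disjoint. In particular, no excursion of $F_-$ has an endpoint to the right of $z$. Only finitely many excursions and islands exceed any given diameter. Consequently,
\[
(F_-\cap P)\cup([-1,x]\times\{0\})\cup(\{-1\}\times[0,1])
\]
is compact, as is the corresponding set on the right, and these two sets meet only at $z$.

Remove a small half-disc centred at $z$ from $P$. In the remaining quadrilateral, the two compact sets are disjoint and contain opposite sides. Hence some path joins the half-circle to the top of $P$ while avoiding both of them, and so avoiding $\overline{\cC_r}$. The top of $P$ is joined to infinity by a fixed path at positive distance from $\gamma$, and for small $r$ this path avoids $\overline{\cC_r}$ too. Since the half-disc was arbitrary, $z\in\partial K_r$.
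\end{proof}

\section{One-point estimates}\label{secone}
We first find the exponent for the bubble. We write $\mu$ also for the joint measure of the bubble and the two soups.

\begin{prop}\label{onepoint}
Under $\mu$ restricted to $\{0\in D_\gamma\}$, the envelope $K$ satisfies \eqref{eq:restr}. Consequently, locally uniformly in $w\in\D$,
\begin{equation}\label{eq:onepoint}
\mu\big(w\in D_\gamma,\ \dist(w,\partial K)\le\epsilon\big)=\epsilon^{\xi+o(1)}.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:bdry}, $K\cap\partial\D=\{1\}$. Fix $A\in\mathcal Q$. On $\{\gamma\cap A=\emptyset\}$, build $\cC^A$ and $K^A$ using only the loops that avoid $A$. Applying \eqref{eq:bdry} to their images under $f_A$ shows that $K^A\cap A=\emptyset$. Thus $K$ avoids $A$ if and only if no loop of $\cL(\gamma)$ meets both $A$ and $\cC^A$, and in that case $K=K^A$.

A loop meeting $A$ and $K^A$ meets $\overline{\cC^A}$, so by (L3) almost every such loop meets $\cC^A$. By \eqref{eq:model}, the conditional probability that $\cL(\gamma)$ has no such loop, given $\gamma$ and the loops avoiding $A$, is
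\[
\exp\Big(-(c'-c)\,m_\D(\gamma,A)-c'\big[m_\D(K^A,A)-m_\D(\gamma,A)\big]\Big)=e^{c\,m_\D(\gamma,A)}\,e^{-c'm_\D(K^A,A)}.
\]
The first factor is the weight in Lemma \ref{bubble}. The map $f_A$ preserves the event $\{0\in D_\gamma\}$ and sends soups in $\D\setminus A$ to soups in $\D$. This proves \eqref{eq:restr}. Theorem \ref{qian} now gives \eqref{eq:onepoint} for $w=0$, and (B2) gives it for general $w$.
\end{proof}

This is all that the upper bound on the dimension requires.

\subsection{Local events}
For the lower bound we need an event that involves only nearby loops. For $r<R$, let $E(z;r,R)$ be the event that
\begin{itemize}
\item $\gamma$ meets $\overline{B(z,r)}$, and
\item no Jordan curve surrounding $z$ in the annulus $\{r<|\cdot-z|<R\}$ is covered by $\gamma$ and finitely many loops of $\cL(\gamma)$ lying in this annulus.
\end{itemize}
The event grows when the annulus shrinks. Given $\gamma$, it is decreasing in $\cL^1$ and $\cL^2$. For integers $n\ge1$, set
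\[
p(n)=\sup\prob\big(E(z;Re^{-n},R)\big),
\]
where the supremum is over chordal $\SLE_\kappa$ curves in all simply connected domains containing $B(z,R)$, with arbitrary endpoints. Set $p(n)=1$ for $n\le0$, and let
\[
\xi_*=\liminf_{n\to\infty}\frac{-\log p(n)}n.
\]

\begin{lem}\label{xistar}
We have $\xi_*\le\xi$. In particular, $\xi_*\le b$.
\end{lem}
\begin{proof}
Let $\epsilon=e^{-n}/2$, and consider the event in \eqref{eq:onepoint} with $w=0$. On this event $\gamma$ meets $\overline{B(0,\epsilon)}$. A Jordan curve as in the definition of $E(0;\epsilon,1/2)$ would meet $\gamma$, hence lie in $\cC$, and so place $\overline{B(0,\epsilon)}$ in the interior of $K$. Therefore $E(0;\epsilon,1/2)$ occurs. Applying (B1) at the first visit to $\overline{B(0,1/2)}$, and using (B3), we get $\epsilon^{\xi+o(1)}\lesssim p(n)$.
\end{proof}

Next we show that a single configuration attains the supremum, up to a constant factor and a bounded shift of scale.

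\begin{lem}\label{compare}
Let $\gamma$ be a chordal $\SLE_\kappa$ in $\D$ from $-1$ to $1$. There are $R_0\in(0,1/4)$ and an integer $n_0\ge0$ such that, for all $|z|\le1/4$ and all large $N$,
\[
\prob\big(E(z;R_0e^{-(N-n_0)},R_0)\big)\gtrsim p(N).
\]
\end{lem}
\begin{proof}
Put $\epsilon=4e^{s_0-N}$. Let $g(\theta)$ be the probability of $E(0;\epsilon,1/16)$ for a chordal $\SLE_\kappa$ in $\D$ whose initial angle at $0$ is $\theta$.

Take any configuration in the definition of $p(N)$. Stop the curve when the conformal radius at $z$ equals $\rho=e^{-s_0}R$. For large $N$, this must happen if $E(z;Re^{-N},R)$ occurs. The slit domain contains $B(z,\rho/4)$. Map it onto $\D$, sending $z$ to $0$. By Koebe's theorem and the Schwarz lemma, the image of $B(z,\rho/4)$ contains $B(0,1/16)$, and the image of $B(z,Re^{-N})$ lies in $B(0,\epsilon)$. The domain Markov property and Lemma \ref{angle} give
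\[
p(N)\lesssim\int_0^\pi g(\theta)\sin\theta\,d\theta.
\]

Conversely, stop the curve in the statement when the conformal radius at $z$ equals $\rho_0=e^{-s_0}/2$. This is a time $T(s)$ with $s\in[s_0,s_0+1]$, and $\sin\theta_0$ is bounded below. Map $\D$ onto the slit domain, sending $0$ to $z$. The image of $B(0,1/16)$ contains $B(z,\rho_0/64)$, and that of $B(0,\epsilon)$ lies in $B(z,4\rho_0\epsilon)$. The lower bound in Lemma \ref{angle} gives
\[
\prob\big(E(z;4\rho_0\epsilon,\rho_0/64)\big)\gtrsim\int_0^\pi g(\theta)\sin\theta\,d\theta.
\]
Take $R_0=\rho_0/64$ and $n_0\ge s_0+7$.
\end{proof}

\section{Two-point estimate}\label{sectwo}

\subsection{Outline}
In this section $\xi<2$, the curve $\gamma$ is a chordal $\SLE_\kappa$ in $\D$ from $-1$ to $1$, and $|z|,|w|\le1/4$. We fix $\eta\in(0,1/8)$, on which constants may depend.

To compare second and first moments, one usually proves a separation lemma and glues events on different scales together. We avoid this by working along record scales, a standard pigeonhole device. The sequence $p(N)e^{(\xi_*+\eta)N}$ is unbounded, so for infinitely many $N$ it exceeds all of its earlier values. We always take $N$ to be large and of this kind, and put $n=N-n_0$. Then
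\begin{equation}\label{eq:record}
p(n-j)\lesssim p(N)\,e^{(\xi_*+\eta)j}\qquad\text{and}\qquad p(j)\lesssim e^{-(\xi_*-\eta)j}\qquad(j\ge0),
\end{equation}
the second bound coming from the definition of $\xi_*$. Together with Lemma \ref{compare}, this leaves only upper bounds to be proved.

Events on different scales decouple provided that the curve does not retreat far from $z$ between two close approaches. We build this condition into the definition of a perfect point. A retreat across $j$ scales costs a factor $e^{-(a+b)j}$, whereas dropping the local event on those scales gains only about $e^{\xi_*j}\le e^{bj}$. The condition will therefore change the first moment by at most a constant factor.

\subsection{Perfect points and their correlations}
All indices below are integers. We omit $z$ from the notation when it is fixed. Let $B_t=\overline{B(z,R_0e^{-t})}$, and let $H_t$ be the event that $\gamma$ meets $B_t$. On $H_t$, let $\gamma^t$ be the part of $\gamma$ between its first and last visits to $B_t$. For $s\le t$, define
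\[
W_{s,t}=H_t\cap\{\gamma^t\not\subset B_s\}.
\]
For $s<t$ let $E_{s,t}=E(z;R_0e^{-t},R_0e^{-s})$, and for $s\ge t$ let $E_{s,t}$ be the sure event. Let $\cG_t$ be generated by the two arcs of $\gamma$ before and after $\gamma^t$ (the whole curve if $H_t$ fails) and by the loops of $\cL^1$ and $\cL^2$ that are not contained in $B_t$. This is a filtration.

By the domain Markov property and reversibility \cite{Zha08}, given $\cG_s$ and on $H_s$, the arc $\gamma^s$ is a chordal $\SLE_\kappa$ in the complement of the other two arcs. That domain contains the interior of $B_s$. So \eqref{eq:hit}, \eqref{eq:escape} and the definition of $p$ give, for $0\le s\le t$,
\begin{equation}\label{eq:three}
\prob(H_t\,|\,\cG_s)\lesssim e^{-a(t-s)},\qquad
\prob(W_{s,t}\,|\,\cG_t)\lesssim e^{-b(t-s)},\qquad
\prob(E_{s,t}\,|\,\cG_s)\le p(t-s).
\end{equation}
Fix $t_0\ge1$ such that $\prob(W_{s,t}\,|\,\cG_t)\le1/2$ whenever $t-s\ge t_0$.

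We say that an event $F$ is \emph{$(s,t)$-outer at $z$} if it coincides on $H_t\setminus W_{s,t}$ with an event $\widehat F\in\cG_t$ such that $\widehat F\subset H_t$. Such events are closed under intersections and complements. For $s<t$, the following are examples:
\begin{itemize}
\item $E_{0,v}(w)$, if $B_s(z)\subset B_v(w)$;
\item $E_{u,n}(w)$ and $W_{v,u}(w)$, if $v\le u$ and $B_v(w)\cap B_s(z)=\emptyset$;
\item $W_{s,t-1}(z)$.
\end{itemize}
In each case, $\widehat F$ is obtained by replacing $\gamma^t$ with the chord joining its endpoints. On $H_t\setminus W_{s,t}$, this alters the curve only inside $B_s(z)$, and so does not affect the event.

\begin{lem}\label{decouple}
If $t-s\ge t_0$ and $F$ is $(s,t)$-outer at $z$, then $\prob(\widehat F)\le2\prob(F)$ and
\[
\prob\big(F\cap E_{t,n}\setminus W_{s,t}\big)\le2\,p(n-t)\,\prob(F).
\]
\end{lem}
\begin{proof}
We have $\prob(\widehat F)/2\le\prob(\widehat F\setminus W_{s,t})\le\prob(F)$. The second claim is trivial if $n\le t$. Otherwise $E_{t,n}\subset H_t$, so the left side is at most $\prob(\widehat F\cap E_{t,n})\le p(n-t)\prob(\widehat F)$.
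\end{proof}

The next two lemmas bound the cost of a retreat. Some care is needed because $E_{0,k}$ is not determined by $\cG_k$. Indeed, $\gamma^k$ may re-enter the annulus and change which loops belong to $\cL(\gamma)$.

\begin{lem}\label{tworetreats}
For $0\le v\le k<t$,
\[
\prob(W_{v,k}\cap W_{k,t}\,|\,\cG_k)\lesssim e^{-b(k-v)-(a+b)(t-k)}.
\]
\end{lem}
\begin{proof}
For $j\ge k$, the first two bounds in \eqref{eq:three} give
\begin{equation}\label{eq:W}
\prob(W_{v,j}\,|\,\cG_k)\lesssim e^{-a(j-k)-b(j-v)}.
\end{equation}
Split the event according to the largest $j\in[k,t]$ for which $W_{v,j}$ occurs. The case $j=t$ is covered by \eqref{eq:W}. If $j<t$, then the event
\[
V_j=H_{j+1}\cap\{\gamma^j\setminus\gamma^{j+1}\not\subset B_v\}
\]
occurs. It belongs to $\cG_{j+1}$ and is contained in $W_{v,j}$. Conditioning on $\cG_t$ and then on $\cG_{j+1}$, we obtain
\[
\prob(V_j\cap W_{k,t}\,|\,\cG_k)\lesssim e^{-a(j-k)-b(j-v)}\,e^{-a(t-j)}\,e^{-b(t-k)}.
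\]
Summing over $j\ge k$ completes the proof.
\end{proof}

\begin{lem}\label{retreat}
For $1\le k<t$,
\[
\prob(E_{0,k}\cap W_{k,t})\lesssim e^{-(\xi_*-\eta)k-(a+b)(t-k)}.
\]
\end{lem}
\begin{proof}
On this event, let $v$ be the largest integer in $[0,k]$ with $\gamma^k\subset B_v$, and let $v=0$ if there is none. Then $v<k$, and $W_{v+1,k}$ occurs.

If $v>t_0$, then $E_{0,v-t_0}$ occurs and $W_{v-t_0,k}$ does not. The event $E_{0,v-t_0}$ is $(v-t_0,k)$-outer, so the associated event $\widehat F_v\in\cG_k$ occurs, and $\prob(\widehat F_v)\le2p(v-t_0)$ by Lemma \ref{decouple}. For $v\le t_0$, let $\widehat F_v$ be the sure event. By Lemma \ref{tworetreats} and \eqref{eq:record},
\[
\prob(E_{0,k}\cap W_{k,t})\le\sum_{v=0}^{k-1}\prob(\widehat F_v\cap W_{v+1,k}\cap W_{k,t})
\lesssim e^{-(a+b)(t-k)}\sum_{v=0}^{k-1}e^{-(\xi_*-\eta)v-b(k-v)}.
\]
The claim follows because $b>\xi_*-\eta$.
\end{proof}

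The local events ignore loops passing through $z$, so we exclude these separately. Points are polar for Brownian motion and $m$ is translation invariant. We can therefore choose radii $r_j>0$, independent of $z$, such that the event
\[
J(z)=\{\text{for all }j\ge1,\text{ no loop of }\cL^1\text{ of diameter at least }1/j\text{ meets }B(z,r_j)\}
\]
has probability at least $1/2$. Write $k'=\lceil(1+8\eta)k\rceil$, and let $k_0\ge3$ satisfy $8\eta k_0\ge t_0$. We call $z$ \emph{$n$-perfect} if the event
\[
\Pi_n(z)=\big(J(z)\cap E_{0,n}(z)\big)\setminus\bigcup_{k=k_0}^nW_{k,k'}(z)
\]
occurs.

\begin{prop}\label{twopoint}
If $k_0$ is large enough, independently of $N$, then for all distinct $z,w\in B(0,R_0e^{-k_0})$,
\[
\prob(\Pi_n(z))\gtrsim p(N)\qquad\text{and}\qquad\prob(\Pi_n(z)\cap\Pi_n(w))\lesssim p(N)^2\,|z-w|^{-\xi-40\eta}.
\]
\end{prop}
\begin{proof}
Let $k_0\le k\le n$. On $W_{k,k'}$ there is a largest $t\ge k'$ for which $W_{k,t}$ occurs, since almost surely $z\notin\gamma$. We have $E_{0,n}\subset E_{0,k}\cap E_{t+1,n}$, and the event $E_{0,k}\cap W_{k,t}$ is $(k,t+1)$-outer. By Lemmas \ref{decouple} and \ref{retreat} and by \eqref{eq:record},
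\begin{align*}
\prob(E_{0,n}\cap W_{k,k'})&\le\sum_{t\ge k'}2\,p(n-t-1)\,\prob(E_{0,k}\cap W_{k,t})\\
&\lesssim p(N)\,e^{2\eta k}\sum_{t\ge k'}e^{-(a+b-\xi_*-\eta)(t-k)}\lesssim p(N)\,e^{-\eta k}.
\end{align*}
The last step uses $a+b-\xi_*-\eta\ge3/8$ and $k'-k\ge8\eta k$. The constants do not depend on $k_0$. Since $\prob(E_{0,n})\gtrsim p(N)$ by Lemma \ref{compare}, we can fix $k_0$ so that removing the events $W_{k,k'}$ leaves at least half of this probability. Given $\gamma$, both the remaining event and $J(z)$ are decreasing in the soups. The Harris inequality for Poisson processes now gives the first estimate.

For the second, define $k\ge k_0$ by $R_0e^{-k}<|z-w|/2\le R_0e^{-k+1}$. The discs $B_k(z)$ and $B_k(w)$ are disjoint and lie in $B_{k-3}(z)$. If $k\le n$, then $\Pi_n(z)\cap\Pi_n(w)$ is contained in
\[
E_{0,k-3}(z)\cap\big(E_{k',n}(z)\setminus W_{k,k'}(z)\big)\cap\big(E_{k',n}(w)\setminus W_{k,k'}(w)\big).
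\]
The intersection of the first two events is $(k,k')$-outer at $w$, and the first event is $(k,k')$-outer at $z$. Two applications of Lemma \ref{decouple} bound the probability by
\[
4\,p(k-3)\,p(n-k')^2\lesssim p(N)^2e^{-(\xi_*-\eta)k+2(\xi_*+\eta)(1+8\eta)k}\le p(N)^2e^{(\xi+40\eta)k},
\]
where we used $\xi_*\le\xi<2$. If $k>n$, then \eqref{eq:record} with $j=0$ and with $j=n$ gives
\[
\prob(\Pi_n(z))\le p(n)\lesssim p(N)\lesssim p(N)^2e^{(\xi_*+\eta)k}.
\]
Since $e^{-k}\asymp|z-w|$, the proof is complete.
\end{proof}

\section{Dimension of the contact set}\label{secdim}
We first bound the dimension of the exposed points, and then pass to contact points.

\subsection{Upper bound}
\begin{thm}\label{UB}
For chordal $\SLE_\kappa$, almost surely $\dim_HY^\pm\le d$. If $\xi>2$, then $Y^\pm=\emptyset$ almost surely.
\end{thm}
\begin{proof}
We start with the bubble. For an integer $M\ge2$, let $Z_n$ be the set of points $w\in2^{-n}\mathbb Z^2$ such that
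\[
|w|\le1-1/M,\qquad w\in D_\gamma,\qquad\dist(w,\partial K)\le M2^{-n}.
\]
Let $X_M$ be the set of points within distance $M2^{-n}$ of $Z_n$ for infinitely many $n$. By (B1), Lemma \ref{discs} holds for the bubble. Applied on the side of $D_\gamma$, it shows that each point of $\gamma\cap\partial K\cap\D$ belongs to some $X_M$.

By \eqref{eq:onepoint}, $\int\#Z_n\,d\mu\le2^{n(2-\xi+o(1))}$. Hence, for each $\alpha>d$, we have $\sum_n2^{-\alpha n}\#Z_n<\infty$ almost everywhere, and $X_M$ has zero $\alpha$-dimensional Hausdorff measure. If $\xi>2$, then $Z_n$ is empty for all large $n$, and $X_M$ is empty.

Thus the assertions hold for $\gamma\cap\partial K\cap\D$ under $\mu$. By (L1) they hold with $K_r$ in place of $K$, and by Lemma \ref{exposed}(ii) they hold for $Y^+$. Since $Y^+$ is local and conformally invariant, (B1) transfers them to chordal $\SLE_\kappa$. The claims for $Y^-$ follow by reflection.
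\end{proof}

\subsection{Lower bound}
\begin{thm}\label{LB}
Let $0<\alpha<2-\xi$. For chordal $\SLE_\kappa$, we have $\dim_H(Y^+\cup Y^-)\ge\alpha$ with positive probability.
\end{thm}
\begin{proof}
Choose $\eta$ with $\alpha+\xi+40\eta<2$. For $N$ and $n$ as in Section \ref{sectwo}, define a measure on $B(0,R_0e^{-k_0})$ by
\[
\nu_N(dz)=p(N)^{-1}1_{\Pi_n(z)}\,dz.
\]
By Proposition \ref{twopoint}, its expected mass is bounded below, and the expectation of its energy $\iint|z-w|^{-\alpha}\nu_N(dz)\nu_N(dw)$ is bounded above. The energy dominates the squared mass. By the Paley--Zygmund and Markov inequalities, there is $\delta>0$ such that, with probability at least $\delta$, the mass is at least $\delta$ and the energy is at most $1/\delta$. With probability at least $\delta$, this happens for infinitely many $N$. A subsequential weak limit $\nu$ is then nonzero and has finite energy, so its support has dimension at least $\alpha$.

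Let $z$ be in the support of $\nu$. Then $z$ is a limit of $n$-perfect points $z_n$ along a sequence $n\to\infty$. Hence $z\in\gamma$, and the events $J(z_n)$ show that $z$ lies on no loop of $\cL^1$. So $z$ lies on no loop of $\cL(\gamma)$. Suppose that $z\notin Y^+\cup Y^-$. Lemma \ref{exposed}(i) gives a Jordan curve around $z$, covered by $\gamma$ and finitely many loops, with the Jordan curve and the loops all lying in $B(z,R_0/2)\setminus\{z\}$. This contradicts $E_{0,n}(z_n)$ for large $n$.
\end{proof}

For a fixed curve $\gamma$ and a subarc $I$, the dimension of $Y^\pm\cap I$ is a tail variable of the soups. It is therefore almost surely equal to a constant $\Delta^\pm(I)$. By locality, this constant depends only on $I$, and it is preserved by conformal maps defined near the inner points of $I$. We call a curve \emph{regular} if $\Delta^+(I)=\Delta^-(I)=d$ for all of its nontrivial subarcs.

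\begin{lem}\label{regular}
Almost surely, chordal $\SLE_\kappa$, radial $\SLE_\kappa$ and, when $\kappa>8/3$, all loops of $\CLE_\kappa$ are regular.
\end{lem}
\begin{proof}
For chordal $\SLE_\kappa$ in $\UH$, the variable $\Delta^+(\gamma[0,t])$ is nondecreasing in $t$, and by scaling its law does not depend on $t$. So it does not depend on $t$, and it is constant by Blumenthal's 0--1 law. By reflection, the constant is the same for $\Delta^-$. Theorems \ref{UB} and \ref{LB} show that it equals $d$. The Markov property at rational times extends this to all subarcs.

Initial arcs of radial $\SLE_\kappa$ are absolutely continuous with respect to those of chordal $\SLE_\kappa$ \cite{SW05}. In the exploration of a $\CLE_\kappa$, each loop is completed, after an arbitrarily short initial arc, by a chordal $\SLE_\kappa$ in the remaining domain \cite{SW12}. This gives the other two cases.
\end{proof}

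\subsection{Proofs of the main theorems}
Let $\gamma$ be a fixed regular curve and let $\alpha<d$. The sets $\gamma\cap\partial K_r$ increase as $r$ decreases. So Lemma \ref{exposed} gives
\begin{equation}\label{eq:final}
\dim_H(\gamma\cap\partial K)\le d\ \text{ almost surely},\qquad\lim_{r\to0}\prob\big(\dim_H(\gamma\cap\partial K_r)>\alpha\big)=1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound and the statement for $\xi>2$ follow from Theorem \ref{UB} and Lemma \ref{exposed}(i). By Lemma \ref{regular}, \eqref{eq:final} and (L1), for each $\alpha<d$ we have $\dim_H(\gamma\cap\partial K)>\alpha$ with positive probability. Map the picture to $\UH$, with endpoints $0$ and $\infty$. The dimension is invariant under dilations. These act on the driving Brownian motion and the two soups as a mixing flow, so the dimension is almost surely constant. It therefore equals $d$.
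\end{proof}

In $\UH$, the dimension of $\gamma\cap\partial K\cap B(0,r)$ has a law independent of $r$, and it increases to $d$ as $r\to\infty$. Thus the contact set almost surely has dimension $d$ in every neighbourhood of the starting point.

\begin{proof}[Proof of Theorem \ref{brownian}]
Here $\beta=3$ and $c'=0$, so $\xi=(35-\sqrt{73})/24$ and $d=(13+\sqrt{73})/24$. The upper bound follows from Lemma \ref{regular} and \eqref{eq:final}.

Condition on the starting point $x$ of $\gamma$. Let $U_r$ be the component of $B(x,r)\setminus\cC$ containing $B(x,r)\setminus\overline\D$. Consider the event that
\begin{equation}\label{eq:germ}
\dim_H(\gamma\cap\overline{U_r})\ge d\quad\text{for all small }r>0.
\end{equation}
It implies the lower bound, since $U_r$ lies outside $K$.

For a chordal $\SLE_2$ started at $x$, the two components of $\D\setminus K$ are Jordan domains \cite[Sections 7 and 8]{LSW03}. So, for each $r$, all of their points close enough to $x$ belong to $U_r$. By the observation preceding this proof, \eqref{eq:germ} holds almost surely in the chordal case.

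In both the chordal and the radial case, and for any $t>0$, the curve after time $t$ and the loops that it meets stay at a positive distance from $x$. Hence \eqref{eq:germ} is determined by $\gamma[0,t]$ and $\cL^1$. Absolute continuity of initial arcs transfers it to radial $\SLE_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cle}]
Call the loops of the first soup old and the others new. List the old loops as $\ell_1,\ell_2,\dots$ in order of decreasing diameter. Let $S_i$ be the cluster of $\ell_i$ among the old loops, and let $\gamma_i$ be the boundary of its filling. Reveal $\ell_1,\dots,\ell_i$, and then discover $S_i$ by successively revealing the old loops that meet the part already found. By the strong Markov property of Poisson processes, the unrevealed old loops form a soup of intensity $c$, restricted to loops that are smaller than $\ell_i$ and avoid $S_i$.

Suppose that $\gamma_i$ is a regular Jordan curve. This is determined by the revealed loops, and by Lemma \ref{regular} it holds whenever $S_i$ is outermost. Consider the new loops meeting $\gamma_i$, together with all loops outside $\gamma_i$. Below the diameter of $\ell_i$, their conditional intensities are $c'-c$ and $c'$, as in \eqref{eq:model}. Loops inside $\gamma_i$ affect neither $Y^+$ nor the envelope $K$. So $\dim_HY^+=d$. Moreover, $K$ lies in a single island of the superposition, and hence
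\[
\gamma_i\cap\Gamma'\subset\gamma_i\cap\partial K\subset Y^+
\]
by Lemma \ref{exposed}(i). This proves the upper bound.

For the lower bound, take $i=1$ and condition on the revealed loops. Condition further on the event, of positive probability, that all other loops, old or new, have diameter at most $r$. By Lemma \ref{small}, with probability tending to $1$ as $r\to0$, all clusters formed by these other loops have smaller diameter than $S_1$. In that case $S_1$ is outermost. Since $\gamma_1$ is determined by $S_1$, it follows that $\gamma_1$ is almost surely a regular Jordan curve.

In the same case, the cluster of the superposition containing $S_1$ is outermost as well. By (L3), its filling is the envelope of $\gamma_1$, so the boundary of this envelope is a loop of $\Gamma'$. By \eqref{eq:final}, for each $\alpha<d$ we have $\dim_H(\Gamma\cap\Gamma')>\alpha$ with positive probability. Finally, after mapping to $\UH$, this dimension is a dilation invariant function of the two soups. It is therefore almost surely constant, and equal to $d$.
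\end{proof}

\end{document}
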